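# Scaling Decision Diagram-based Multi-node Quantum Simulation with Key-based Distribution and Level Grouping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statevector of $N$ qubits has $2^N$ entries. Decision diagram-based simulators reduce this cost by storing proportional subvectors once, but this sharing makes them hard to distribute. The existing multi-node simulator keeps one slice of the statevector on each node. It was measured to run up to 26 times faster on 256 nodes, with no guarantee for other circuits. This paper distributes a single shared diagram instead. Consider any circuit of bounded-size gates at arbitrary positions whose diagrams have at most $S$ graph nodes. With $P$ nodes and $S$ large enough relative to $NP$, each node needs $O(S/P)$ computation, communication and memory per gate, in $O(N)$ rounds and without SWAP insertion. A variant attains speed-up $P^{1-\varepsilon}$ with $O(N/\log^2P)$ rounds per gate. We also prove that on some circuits slicing leaves $\Omega(S)$ graph nodes on one node, whatever SWAP gates are inserted. Finally, when $c$-fold replication is allowed, $\Theta(N/\log c)$ inter-node edges per path are sufficient and, in the worst case, necessary. The results are theorems in an exact-arithmetic model, and no experiments are reported.

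## I. Introduction

Quantum hardware is still scarce and noisy, so quantum algorithms are largely developed on classical simulators. A statevector-based simulator stores all $2^N$ amplitudes. It can be spread over many nodes by cutting the vector into equal slices and inserting SWAP gates to limit communication [1], [2]. Doubling the number of nodes then halves the memory per node.

A decision diagram-based simulator stores the state as a graph, such as a QMDD [3], [4], which can be exponentially smaller than the vector. Recent work has improved the qubit order [5] and bounded diagram sizes for Clifford+$T$ circuits [6]. Parallel speed-ups have been more modest. Q-Sylvan reaches up to 18 times on 64 shared-memory cores [7]. Kimura, Li, Sato and Fujita [8] applied slicing to decision diagrams, with ring communication and two SWAP insertion methods. On 256 nodes they obtained a 26-fold speed-up for a 38-qubit Shor circuit. For a random circuit their speed-up peaked at about 10. We know of no published multi-node decision diagram simulator with a proven speed-up on general circuits.

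Related ideas exist for Boolean decision diagrams. These have been distributed by hashing [9], by levels [10] and by slicing, where duplication between slices is a known obstacle [11]. Random signatures were introduced for equivalence testing in [12] and used to merge graph nodes in [13]. Replicating neighborhoods to shorten graph traversals was studied for external memory in [14], and gate fusion for QMDDs in [15]. We use hashing, signatures, replication and fusion as ingredients.

The main contribution of this paper is a multi-node simulator with guaranteed scaling, together with lower bounds that explain its design.

1. **Linear speed-up.** Every gate, including long-range and multi-controlled gates, costs $O(S/P)$ per node (Corollary 1).
2. **Few rounds.** Speed-up $P^{1-\varepsilon}$ needs only $O(N/\log^2P)$ rounds per gate, which is constant once $\log P\ge\sqrt N$ (Corollary 2).
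3. **Independent diagrams do not scale in general.** In the worst case, slicing needs $\Omega(P)$ times more memory per node than our method (Theorem 2). A similar bound holds for every decomposition of the state into a sum of $P$ diagrams with a common qubit order (Theorem 3).
4. **A tight trade-off.** With replication factor $c$, the worst-case number of inter-node edges on a path is $\Theta(N/\log c)$ (Theorem 4).

Sec. II reviews decision diagrams and slicing and fixes the cost model. Sec. III describes the method, and Sec. IV proves the bounds. Sec. V compares the method with earlier ones, and Sec. VI concludes.

## II. Background Knowledge

### A. Decision diagram-based quantum simulation

As in [8], a vertex of a diagram is a *graph node* and a computer is a *node*.

*1) Representation of a quantum state.* Fix a qubit order. For a prefix $x\in\{0,1\}^\ell$, let $\psi_x$ be the subvector of $\psi$ whose indices begin with $x$. A QMDD has levels $0,\dots,N$. Each graph node above level $N$ has two weighted edges to the next level, labeled 0 and 1. An amplitude is the root weight times the product of the weights on its path. Thus each graph node represents a vector.

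The *reduced* QMDD has exactly one graph node at level $\ell$ for each class of proportional nonzero subvectors $\psi_x$ with $|x|=\ell$. Its *size* is its number of graph nodes, and its *width* is the largest number on one level.

*2) Representation of a quantum gate.* A matrix diagram is defined in the same way, with edges labeled by a row bit and a column bit. We call $A$ a *$(\chi,\kappa)$-operator* if it is given by a matrix diagram with the following two properties.

- Each level has at most $\chi$ graph nodes, all reachable by paths of nonzero weight.
- For each row prefix $y$, at most $\kappa$ column prefixes $x$ give a path $(y,x)$ of nonzero weight.

**Lemma 1.** *A gate on $q$ qubits at arbitrary positions is a $(4^q,2^q)$-operator. With any number of additional controls, it is a $(4^q+1,2^q)$-operator.*

*Proof.* Let a graph node record the row and column bits of the targets read so far. On non-target levels, only edges with equal row and column bits are nonzero. The last edge carries the gate entry selected by the recorded bits. For controls, add a chain representing the identity. A failed control leads to this chain, with weight 1 if the recorded row and column bits agree and 0 otherwise. In both cases $x$ can differ from $y$ only on the targets. ∎

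### B. Multi-node simulation with slices

Let there be $P=2^M$ nodes, with $1\le M\le N$. The simulator of [8] declares $M$ qubits *global*. Each node stores a QMDD of the *slice* obtained by fixing the global qubits to the node's index.

A gate on the other qubits needs no communication. For a gate on a global qubit, all slices travel around a ring in $P-1$ steps. Inserted SWAP gates change which qubits are global and how the qubits are ordered.

### C. Cost model

We use the bulk-synchronous model [16]. In each *round*, nodes compute locally and exchange messages with any other nodes. The *load* of a round is the maximum, over nodes, of local operations plus words sent and received. The load of a computation is the sum over its rounds.

We make three idealizations.

- A word holds an index or a complex number, and arithmetic and comparisons are exact and cost one operation.
- An access to a local dictionary costs one operation.
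- Hash functions are fully random and cost one operation.

## III. Multi-node Quantum Simulation with a Shared Decision Diagram

### A. Distribution of the diagram

The usual unique table identifies a graph node by its children, so a graph node can be named only after everything below it has been built. We use a name that can be computed beforehand.

All nodes share two independent uniform points $z_1,z_2\in\{1,\dots,Z\}^N$. For a vector $v$ indexed by $x=(x_{\ell+1},\dots,x_N)$, define the signatures and the key

$$f_\nu(v)=\sum_x v(x)\prod_{i>\ell}z_{\nu,i}^{\,x_i}\quad(\nu=1,2),\qquad \mathrm{key}(v)=\frac{f_2(v)}{f_1(v)} .$$

The signatures are linear in $v$, and the key is unchanged by scaling. We call $v$ *normalized* if $f_1(v)=1$.

The points are *good* for $\psi$ if, on every level, $f_1$ is nonzero on all nonzero subvectors of $\psi$ and non-proportional subvectors have different keys.

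**Lemma 2.** *If the reduced QMDD of $\psi$ has size $S$, the points are good for $\psi$ with probability at least $1-NS^2/Z$.*

*Proof.* A nonzero polynomial of degree $D$ vanishes at a uniform point of the grid with probability at most $D/Z$ [17]. For $v\ne0$, $f_1(v)$ is a nonzero polynomial of degree at most $N$.

For non-proportional $v,v'$, consider $f_1(v)f_2(v')-f_1(v')f_2(v)$. Its degree is at most $2N$. Its coefficient at $z_1^xz_2^{x'}$ is $v(x)v'(x')-v'(x)v(x')$, which is nonzero for some $x,x'$.

A union bound over classes and pairs of classes gives $\big(SN+\binom S2\,2N\big)/Z=NS^2/Z$. ∎

From now on we identify a graph node with its normalized vector.

*Level grouping.* Choose a group size $b$ with $1\le b\le N$. Only the levels $0,b,2b,\dots$ and $N$ are stored. For a stored level $\ell<N$, let $\ell^+$ be the next stored level.

Let $u$ be a graph node at level $\ell$. For each string $x$ of length $\ell^+-\ell$, write

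$$u_x=\alpha(u,x)\,u^x ,$$

where $u^x$ is a graph node at level $\ell^+$. If $u_x=0$, set $\alpha(u,x)=0$. The *record* of $u$ lists these weights and the keys of the $u^x$, so it has $O(2^b)$ words. The root record also holds the root weight.

Each record is kept by one node, its *owner*, which is found by hashing the triple (time step, level, key). We call this the *stored form* of the state. For $b=1$ it is the whole reduced QMDD with no duplicates.

### B. Inter-node communication

Many records may refer to the same graph node, so direct requests could overload its owner. We merge equal requests on the way, as in shared-memory emulations [16], [18].

Choose $1\le d\le M$. Write node indices with $d$ digits, whose radices $\beta_1,\dots,\beta_d$ are powers of two with product $P$. They can be chosen so that each is at most $\beta=2P^{1/d}$.

In stage $i=1,\dots,d$, every node first keeps one request per key, namely the one with the lexicographically smallest payload. It then forwards each request to the node obtained by replacing its own $i$-th digit with that of the owner. The owner merges once more, and replies retrace these routes.

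We use the following Chernoff bound. If $X$ is a sum of independent variables in $[0,\beta]$ with mean at most $h$, then

$$\Pr[X\ge 2eh+\beta\Lambda]\le2^{-\Lambda}.\tag{1}$$

**Lemma 3.** *Suppose each node starts with at most $h$ requests, and each request and reply has at most $s$ words. Suppose the owners of the requested keys are uniform and independent of each other and of the initial requests. Then the exchange takes $2d$ rounds. With probability at least $1-dP2^{-\Lambda}$, each round has load $O(s(h+\beta\Lambda))$.*

*Proof.* Fix a stage $i$ and a receiver $p$. Every request that reaches $p$ in this stage started at one of the $\beta_1\cdots\beta_i$ nodes that agree with $p$ in digits $i+1,\dots,d$.

For a key $k$, let $\mu_k$ be the number of different $i$-th digits among those of these nodes that requested $k$. Then $\mu_k\le\beta$ and $\sum_k\mu_k\le h\beta_1\cdots\beta_i$.

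Node $p$ receives $\mu_k$ requests for $k$ if the owner of $k$ agrees with $p$ in the first $i$ digits, and none otherwise. These events are independent and have probability $1/(\beta_1\cdots\beta_i)$. The mean number received is therefore at most $h$, and (1) applies.

Take a union bound over $i$ and $p$. A node forwards no more requests than it received, and replies use the same routes. ∎

### C. Gate application

Let $A$ be a $(\chi,\kappa)$-operator with $A\psi\neq0$. As in [8], every node knows the diagram of $A$. We identify a graph node $a$ of this diagram with its matrix, and write its blocks across one group as

$$a_{y,x}=\gamma(a,y,x)\,a^{y,x}.$$

For fixed $a$ and $y$, at most $\kappa$ of the weights $\gamma(a,y,x)$ are nonzero. Put

$$\Gamma=2^b\chi\kappa .$$

A node can list all nonzero weights of one group in $O(\Gamma)$ operations by walking the diagram.

*1) Bottom-up pass.* For every stored graph node $u$ and every $a$ on the same level, the owner of $u$ computes $F_\nu(a,u)=f_\nu(au)$. The product $au$ itself is never formed. At level $N$ the value is 1. At a stored level $\ell<N$, block multiplication gives

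$$F_\nu(a,u)=\sum_y\Big(\prod_i z_{\nu,\ell+i}^{\,y_i}\Big)\sum_x\gamma(a,y,x)\,\alpha(u,x)\,F_\nu(a^{y,x},u^x).\tag{2}$$

One exchange per group fetches the values on the right.

*2) Top-down pass.* A new graph node is described by a list $T$ of terms $(\lambda,a,u)$, with value $\mathrm{val}(T)=\sum\lambda\,au$. By linearity, its signatures are $F_\nu(T)=\sum\lambda F_\nu(a,u)$.

The initial list has one term, made of the two roots and the product of their weights. Its first signature becomes the new root weight. The list is divided by this number and sent to the owner of its key.

Then the stored levels $\ell<N$ are processed in increasing order. For each new graph node $v$ with list $T$, its owner does the following.

1. Fetch the records of all $u$ in $T$.
2. For each $y$, form the list $T_y$ of all terms $\big(\lambda\gamma(a,y,x)\alpha(u,x),\,a^{y,x},\,u^x\big)$ with nonzero coefficient, where $(\lambda,a,u)\in T$ and $x$ is arbitrary.
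3. Fetch the values $F_\nu(\cdot,u^x)$ for these terms, and compute $F_1(T_y)$ and $F_2(T_y)$.
4. Set $\alpha(v,y)=F_1(T_y)$. If this is nonzero, record $F_2(T_y)/F_1(T_y)$ as the key of $v^y$. Divide $T_y$ by $F_1(T_y)$ and send it to the owner of that key.

An owner keeps one list per key. At the end, the old records and all lists are discarded.

**Lemma 4.** *If the points are good for $\psi$ and $A\psi$, the two passes produce the stored form of $A\psi$. Every list has at most $\kappa$ terms, and no other graph nodes are created.*

*Proof.* We show by induction that each list $T$ kept at level $\ell$ comes from a row prefix $y_0\in\{0,1\}^\ell$ in the following sense.

- Its terms correspond to distinct column prefixes $x_0$ for which the path $(y_0,x_0)$ has nonzero weight.
- $\mathrm{val}(T)$ is the normalized multiple of $(A\psi)_{y_0}$.

This holds at the root. In step 2, the terms of $T_y$ correspond to distinct prefixes $x_0x$ for which $(y_0y,x_0x)$ has nonzero weight. Hence $T_y$ has at most $\kappa$ terms. Block multiplication gives $\mathrm{val}(T_y)=\mathrm{val}(T)_y$, which is a nonzero scalar times $(A\psi)_{y_0y}$.

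Since the points are good, $F_1(T_y)=0$ exactly when this subvector is zero. Two lists sent in step 4 have the same key exactly when their values are proportional. Both values are normalized, so they are then equal, and either list may be kept. This proves the invariant and shows that the recorded weights and keys are correct.

Every nonzero subvector at level $\ell^+$ is a part of a nonzero subvector at level $\ell$. Hence every class is created, and it is created once. ∎

An amplitude is read by following one path. The squared norms needed for sampling are obtained by one further bottom-up pass.

## IV. Theoretical Results

### A. Speed-up

Let $A_1,\dots,A_m$ be unitary $(\chi,\kappa)$-operators. Let $S_t$ be the size of the reduced QMDD of $\psi_t=A_t\cdots A_1|0\dots0\rangle$. For a failure probability $\delta$, set

$$Z=\lceil 2(m+1)N4^{N+1}/\delta\rceil,\qquad \Lambda=\lceil\log_2(16mNdP/\delta)\rceil .$$

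**Theorem 1.** *With probability at least $1-\delta$, the following holds for all $t$. Step $t$ produces the stored form of $\psi_t$ in $O(dN/b)$ rounds. Its load and its peak memory per node are*

$$O\Big(d\,\Gamma\Big(\frac{S_{t-1}+S_t}{P}+NP^{1/d}\Lambda\Big)\Big).$$

*Proof.* The stored form of $\psi_0$ has one record per stored level, with key 1. Since $S_t\le2^{N+1}$, Lemma 2 shows that the points are good for all $\psi_t$ except with probability $\delta/2$. Fix such points. Correctness then follows from Lemma 4.

Ties are broken by payload, so the contents of all records and lists do not depend on the hash function. By (1) with range $[0,1]$, a given node owns $O(w/P+\Lambda)$ records of a level with $w$ graph nodes, except with probability $2^{-\Lambda}$.

Each group uses four exchanges. For one requesting record, their sizes are as follows.

| Exchange | Requests | Words per request and reply |
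|---|---|---|
| Eq. (2) | at most $2^b$ | $O(\chi)$ |
| Step 1 | at most $\kappa$ | $O(2^b)$ |
| Step 3 | at most $2^b\kappa$ | $O(\chi)$ |
| Step 4 | at most $2^b$ | $O(\kappa)$ |

In each row the product is $O(\Gamma)$. The local computation per record is also $O(\Gamma)$.

In each exchange, the requesting records and the requested keys differ in time step or in level. Their owners are therefore independent, and Lemma 3 applies. If the requesting level has $w$ graph nodes, the exchange has load $O(d\Gamma(w/P+\beta\Lambda))$.

Summing over the $\lceil N/b\rceil$ groups gives the stated load, in at most $8d\lceil N/b\rceil+1$ rounds. The memory of a node is bounded by its old records plus its load.

There are at most $4mN$ exchanges and at most $4mN$ stored levels in the whole run. The hashing bounds thus fail with total probability at most $8mNdP2^{-\Lambda}\le\delta/2$. ∎

In the two corollaries, $q$ and $0<\varepsilon<1$ are constants and $d=\min\{M,\lceil1/\varepsilon\rceil\}$. The number $S$ is any upper bound on all $S_t$ that satisfies

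$$S\ge NP^{1+\varepsilon}\Lambda .\tag{3}$$

**Corollary 1 (linear speed-up).** *Suppose each gate has at most $q$ targets and any number of controls. Then each gate takes $O(N)$ rounds, with load and memory per node $O(S/P)$. The total load is $O\big(\sum_tS_t/P+mNP^\varepsilon\Lambda\big)$.*

*Proof.* Take $b=1$. By Lemma 1, $\Gamma=O(1)$. ∎

Any simulator that stores the reduced diagrams needs $\max_tS_t/P$ words on some node. Any simulator that writes out each of them has load at least $\sum_tS_t/P$. Corollary 1 matches both bounds up to a constant factor and the additive term.

**Corollary 2 (few rounds).** *Suppose each gate acts on at most $q$ qubits. Let $1\le B\le\min\{m,N\}$ and $c=2^{(3q+1)B}$. Then the circuit can be simulated in $O(mN/B^2)$ rounds, with total load $O(cmS/(BP))$ and memory per node $O(cS/P)$.*

*In particular, for large $P$ and $m\ge M$, load per gate and memory per node $O(S/P^{1-\varepsilon})$ are attained with $O(N/\log^2P)$ rounds per gate on average.*

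*Proof.* Multiply each block of $B$ consecutive gates into one gate on at most $qB$ qubits. This takes $O(B\,4^{qB}2^q)=O(c)$ local operations. Take $b=B$, so that Lemma 1 gives $\Gamma\le2^B8^{qB}=c$. Apply Theorem 1 to the $\lceil m/B\rceil$ blocks. For the last claim take $B=\lfloor\varepsilon M/(3q+1)\rfloor$, so that $c\le P^\varepsilon$. ∎

The diagrams of the states inside a block are never built, so only the sizes at block boundaries matter.

### B. Limits of independent diagrams

Our first hard states come from linear codes, a classical source of lower bounds for branching programs [19].

**Lemma 5.** *For every $\rho\ge1$ there is a state $\varphi_\rho$ on $8\rho$ qubits with the following properties.*

*(a) It is prepared by $O(\rho^2)$ Hadamard and CNOT gates, and all intermediate states have width at most $2^\rho$.*

*(b) Fix at most $\rho$ qubits so that the remaining vector is nonzero. Split the other qubits into sets $I$ and $J$, each of size at least $3\rho$. Then the amplitude matrix with rows $x_I$ and columns $x_J$ has rank at least $2^{\rho-8}$.*

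*Proof.* Choose $H\in\mathbb F_2^{\rho\times8\rho}$ uniformly. If a set of $3\rho$ columns has rank at most $\rho-5$, then five independent row vectors annihilate it. There are at most $2^{8\rho}$ column sets and $2^{5\rho}$ choices of the vectors, and each choice succeeds with probability $2^{-15\rho}$. The total is below 1. So there is an $H$ in which every $3\rho$ columns have rank at least $\rho-4$. Let $\varphi_\rho$ be the uniform superposition over $\ker H$.

(a) Row-reduce $H$. Apply Hadamard gates to the free coordinates, then CNOT gates from the free coordinates to the pivots. Each intermediate state is a product state or a uniform superposition over a code with at most $\rho$ parity checks. In the latter case a subvector is determined by the partial syndrome of its prefix, so the width is at most $2^\rho$.

(b) The nonzero entries are those with $H_Ix_I+H_Jx_J=\sigma_0$, for a fixed $\sigma_0$. A row with $H_Ix_I=\sigma$ is nonzero exactly when

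$$\sigma\in\operatorname{im}H_I\cap(\sigma_0+\operatorname{im}H_J).$$

This set is nonempty, so it is a coset of $\operatorname{im}H_I\cap\operatorname{im}H_J$. That space has dimension at least $2(\rho-4)-\rho=\rho-8$. Rows with different $\sigma$ have disjoint supports, which gives the rank. ∎

**Theorem 2.** *Let $\rho\ge M$, $N=8\rho$ and $S=(N+1)2^\rho$. All diagrams in the circuit for $\varphi_\rho$ have size at most $S$. However, for every choice of $M$ global qubits and every order of the other qubits, every nonzero slice of $\varphi_\rho$ needs at least $S/2^{11}$ graph nodes.*

*Proof.* The first claim is Lemma 5(a). A slice has at least $7\rho$ qubits, so Lemma 5(b) applies at each of its levels $3\rho,\dots,4\rho$. Every row of the amplitude matrix is a multiple of a graph node on that level. Each of these levels therefore has at least $2^{\rho-8}$ graph nodes, and $(\rho+1)2^{\rho-8}\ge S/2^{11}$. ∎

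Take $\rho=2M$, $\varepsilon=1/2$ and constant $\delta$. Then (3) holds for large $P$. Slicing needs $\Omega(S)$ memory on some node, while Corollary 1 needs $O(S/P)$.

One might hope to repair slicing by moving the slice boundaries, as suggested in [8], or by using another decomposition. We now cover these possibilities.

A *layout* is a graph with levels $0,\dots,N$ in some qubit order, with each graph node placed on one node. Copies count as separate graph nodes. A graph node may have any number of edges to the next level, each carrying a bit and a weight. The amplitude of $x$ is the sum of the weights of all paths from level 0 to level $N$ that spell $x$.

The *crossing number* $R$ is the largest number of inter-node edges on such a path. Carrying information along that path, edge by edge, takes $R$ successive messages.

The case $R=0$ includes every way of writing the state as a sum of $P$ QMDDs or matrix product states in a common order, one per node. The summands may have arbitrary supports and may cancel.

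**Theorem 3.** *Let $N=8\rho k$ and $S=(N+1)2^\rho$. The state $\varphi_\rho^{\otimes k}$ is prepared by a circuit whose diagrams all have size at most $S$. In every layout of this state with crossing number $R$, in any qubit order, some node holds at least*

$$\frac{S}{512\,(N+1)\,P^{(R+1)/k}}$$

*graph nodes.*

The proof combines the rank method of Nisan and Wigderson [20] with the necklace splitting theorem [21], [22]. That theorem concerns a row of beads in $k$ colors, with an even number of each color. It states that at most $k$ cuts suffice to divide the row into intervals that form two families, each containing half of every color.

*Proof.* Order the copies consecutively and prepare them one at a time. Each level splits at most one copy, so Lemma 5(a) gives the first claim.

Now take any layout. Color each qubit by its copy, and apply necklace splitting to the layout's qubit order. We obtain $k'\le k$ cut levels and a partition $(I,J)$ into unions of intervals, with $4\rho$ qubits of every copy on each side. The amplitude matrix for $(I,J)$ is a Kronecker product of $k$ matrices. By Lemma 5(b), its rank is at least $2^{k(\rho-8)}$.

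Group the paths by the tuple of graph nodes they visit on the cut levels. The contribution of one tuple is a product of functions, each depending on a single interval. It is therefore a matrix of rank at most one.

Let $\mu$ be the largest number of graph nodes on one node. Along a tuple that lies on a path, the node changes at most $R$ times. There are at most $2^k$ choices for the positions of the changes, $P^{R+1}$ for the nodes, and $\mu^k$ for the graph nodes. Hence

$$2^{k(\rho-8)}\le2^kP^{R+1}\mu^k ,$$

which gives $\mu\ge2^{\rho-9}P^{-(R+1)/k}$. ∎

For $\rho=2M$ and $k=M$ we have $N=16M^2$. Every layout with $R=0$ then puts $\Omega(S/\log^2P)$ graph nodes on some node. On the same circuit, Corollary 2 uses $O(S/P^{1-\varepsilon})$ memory per node and $O(1)$ rounds per gate.

### C. Replication and crossings

Level grouping trades memory for crossings. We show that it does so at the best possible rate among QMDD layouts in a given order.

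Let $V=\mathbb Z_{2^\rho}^2$ and $W=|V|=4^\rho$. Let $\pi_s$, for $s\in\{0,1\}^3$, be the eight permutations

$$(x,y)\mapsto(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).$$

They define the Margulis–Gabber–Galil expander. Its random-walk matrix $K$ is symmetric, and has norm at most $5\sqrt2/8$ on the vectors orthogonal to the all-ones vector [23, Theorem 8.2].

For $k\ge2\rho$, define a state on $N=4\rho+3k$ qubits by

$$\omega\propto\sum_{v_0,s_1,\dots,s_k}|v_0\rangle|s_1\rangle\cdots|s_k\rangle|v_k\rangle,\qquad v_j=\pi_{s_j}(v_{j-1}).$$

It is prepared by polynomially many Hadamard and multi-controlled NOT gates, which copy $v_0$ and perform controlled additions.

**Theorem 4.** *(a) Let a state have a reduced QMDD of size $S\ge NP\Lambda$. Let $c_0\le c\le P$, where $c_0$ is an absolute constant. Then the state has a QMDD layout with at most $cS/P$ graph nodes per node and crossing number $O(N/\log c)$.*

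*(b) Let $S$ be the size of the reduced QMDD of $\omega$, and let $c\ge1$ and $P\ge80c(N+1)$. Take any QMDD of $\omega$ in the displayed order, reduced or not. If it is placed with at most $cS/P$ graph nodes per node, its crossing number is $\Omega(N/\log 2c)$.*

*Proof.* (a) Take the stored form with group size $b$, and expand each record into a binary tree on its owner. The crossing number is at most $\lceil N/b\rceil$. By (1), there is a choice of hash function for which every node holds $O(2^b(S/P+N\Lambda))=O(2^bS/P)$ graph nodes. Take $b=\lfloor\log_2c\rfloor-O(1)$.

(b) Put $\ell_j=2\rho+3j$. A subvector at level $\ell_j$ depends only on $v_j$. Different values of $v_j$ give disjoint supports, because the $\pi_s$ are permutations. So level $\ell_j$ has exactly $W$ classes, and every level has at most $4W$. Hence

$$S\le4(N+1)W\le24kW ,$$

and every node holds at most $W/20$ graph nodes.

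Let $V_{p,j}\subseteq V$ be the set of classes at level $\ell_j$ that have a copy on node $p$. Let $\Pi_{p,j}$ be the coordinate projection onto this set. Then $|V_{p,j}|\le W/20$ and $\sum_{p,j}|V_{p,j}|\le cS$.

We use the standard estimate for expander walks [23]. Write $K$ as the matrix with all entries $1/W$ plus a remainder of norm at most $5\sqrt2/8$. This gives

$$\|\Pi_{p,j}K\,\Pi_{p,j+1}\|\le\frac1{20}+\frac{5\sqrt2}{8}<0.94 .$$

Let $g$ be the least positive integer with $g\cdot0.94^g\le1/(96c)$, so that $g=O(\log2c)$. Choose $v_0,s_1,\dots,s_k$ uniformly and follow the corresponding path. Then $v_0,\dots,v_k$ is a stationary random walk. Divide its steps into $\lfloor k/g\rfloor$ consecutive windows of length $g$.

If the path has no crossing in the window from $j$ to $j+g$, then for some $p$ we have $v_i\in V_{p,i}$ throughout the window. For a fixed $p$, this has probability

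$$\frac1W\mathbf 1^{\mathsf T}\Pi_{p,j}K\,\Pi_{p,j+1}\cdots K\,\Pi_{p,j+g}\mathbf 1\le\frac{\sqrt{|V_{p,j}||V_{p,j+g}|}}{W}\,0.94^g\le\frac{|V_{p,j}|+|V_{p,j+g}|}{2W}\,0.94^g .$$

Sum over nodes and windows. The expected number of windows without a crossing is at most

$$\frac{cS}{W}\,0.94^g\le24ck\cdot0.94^g\le\frac{k}{4g}.$$

If $k\ge g$, there are at least $k/(2g)$ windows, so some path has at least $k/(4g)$ crossings. If $k<g$, the same bound follows from $R\ge1$, which holds because no node can store all of level $\ell_0$. Finally, $k\ge N/5$. ∎

## V. Evaluation

The table summarizes the worst-case bounds under condition (3).

| Method | Memory per node | Load per gate | Rounds per gate |
|---|---|---|---|
| Slices, ring and SWAP insertion [8] | $\Omega(S)$ | $\Omega(S)$ for a global gate | 0 if local, $P-1$ if global |
| Corollary 1 | $O(S/P)$ | $O(S/P)$ | $O(N)$ |
| Corollary 2 | $O(S/P^{1-\varepsilon})$ | $O(S/P^{1-\varepsilon})$ | $O(N/\log^2P)$ |

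### A. Comparison with ring communication

Consider the order with the global qubits on top. Every class at level $M$ or below occurs in some slice, so the slices together contain at least $S_t-P$ graph nodes. The ring delivers every slice to every other node. Some node therefore receives at least $(1-1/P)(S_t-P)$ graph nodes for one global gate, and adding nodes does not reduce this amount.

The same count shows that our load is never much larger. Suppose the largest slice in a run of [8] has size $S_{\rm loc}$. Then $S_t\le P(S_{\rm loc}+1)$ throughout that run. Applied to the same gates, including the inserted SWAP gates, Corollary 1 gives load $O(S_{\rm loc}+NP^\varepsilon\Lambda)$ per gate.

Slicing keeps one advantage, which is that its local gates send no messages. It may remain preferable when the diagram is close to a tree or when latency dominates.

> **Communication.** For large diagrams, the volume per node for a global gate falls from $\Omega(S)$ to $O(S/P)$. In exchange, the other gates also communicate.

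### B. Comparison with SWAP insertion

Our method has no global qubits and never changes the qubit order. It thus avoids inserted SWAP gates, a single one of which can enlarge a QMDD exponentially [24]. It can be combined with any static order, such as that of [5].

Theorem 2 applies to both insertion methods of [8] and to any future one, since they only select the global qubits and the order.

The same duplication occurs in Shor's algorithm. Take the state after modular exponentiation for an $n$-bit modulus and a base of order $r$, with the $2n$ exponent qubits on top. Its width is $r$. Suppose the global qubits are the $M\le n$ most significant exponent qubits. Each slice then contains at least $r$ consecutive exponents, and so it still has width $r$.

> **SWAP insertion.** No insertion rule can guarantee that slices shrink. Guaranteed scaling requires diagram edges that run between nodes.

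### C. Comparison with recursive multiplication

The recursive multiply-and-add procedure of [4], [7], [8] builds partial sums that may later cancel. Distributing that procedure would therefore not give Theorem 1. To see this, apply the unitary

$$G=\frac12\begin{pmatrix}1&1&-1&-1\\1&-1&-1&1\\ \sqrt2&0&\sqrt2&0\\0&\sqrt2&0&\sqrt2\end{pmatrix}$$

to the top two qubits of $\psi\propto(\xi,\eta,\xi,\eta)$, where

$$\xi=(1,1)^{\otimes(N-2)},\qquad \eta=\bigotimes_{j=1}^{N-2}\big(1,e^{i\pi/2^j}\big).$$

The output is proportional to $(0,0,\xi,\eta)$, so the input and output both have size $O(N)$.

The recursion first multiplies the upper-left block of $G$ by $(\xi,\eta)$, and so it builds $\xi+\eta$. Sums of product states are a known source of large diagrams [24]. Here the subvectors of length two are $(1,1)+\theta\,(1,e^{i\pi/2^{N-2}})$ for $2^{N-3}$ distinct values of $\theta$. They are pairwise non-proportional, so the recursion creates at least $2^{N-3}$ graph nodes.

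Our top-down pass finds that the four signatures cancel and writes a zero edge. On a single node it takes $O(N)$ operations.

> **Gate application.** The cost depends only on the input and output diagrams, which can be exponentially smaller than the intermediate results of the recursion.

## VI. Conclusion & Future Works

This paper replaced the slices of a multi-node decision diagram simulator with one shared diagram addressed by keys. For arbitrary circuits of bounded-size gates with large diagrams, the method gives linear speed-up and memory reduction, or speed-up $P^{1-\varepsilon}$ with $O(N/\log^2P)$ rounds per gate. Slicing cannot give such a guarantee, and level grouping attains the optimal trade-off between replication and crossings for QMDD layouts.

These statements are asymptotic, and the constants have not been optimized. We have not implemented the method and do not claim to lower the 147-second run-time reported in [8]. The analysis assumes exact arithmetic and a network in which any two nodes can communicate. Rounding errors and congestion on a torus remain to be studied.

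The lower bounds concern layouts rather than all simulation algorithms. In particular, it is open whether $O(N/\log^2P)$ rounds per gate is optimal at speed-up $P^{1-\varepsilon}$.
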